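\documentclass[a4paper,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tens}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Schr\"odinger's cat and the wall:\\
A general boundary theory with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oeckl proposed that a quantum theory should assign amplitudes to
compact regions of space-time, with states on the whole boundary and a
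composition law that holds across timelike walls. I construct such a
theory for Dirac and Weyl fields in any dimension, on curved and
time-dependent Lorentzian backgrounds. Boundaries may have spacelike,
null and timelike faces meeting in corners. The state spaces are Hilbert
spaces and factorize under every cut, and the squared amplitudes are
normalized probabilities. Amplitudes compose by an Abel sum over the
states of the interface, with no gluing anomaly. For boxes this remains
true when the field interacts, at any strength, with finite quantum
systems, which may control the proper time inside. The usual vacuum is
not a vector in these spaces, but it is covered by an algebraic form of
the composition law. Gravity itself is not quantized.
\end{abstract}

\section{Introduction}

Every experiment occupies a bounded piece of space for a bounded time.
Quantum field theory is nevertheless formulated with states that extend
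over all of space. Oeckl \cite{Oe:cat} argued that this mismatch becomes
serious once space-time is quantized. His observer, watching a clock
beside Schr\"odinger's box, stays in contact with the system throughout.
The data of the experiment then live on the connected boundary of a
compact region, the wall of the box included. He proposed a structure
modelled on topological quantum field theory \cite{Ati}, which I
summarize in three demands.
\begin{itemize}
\item[(A)] Each piece $\Sigma$ of a boundary, spacelike or not, has a
state space $\cH_\Sigma$. Cutting $\Sigma$ along a corner factorizes this
space.
\item[(B)] A compact region $M$ has an amplitude $\rho_M$ on
$\cH_{\partial M}$, and $|\rho_M|^2$ is a probability.
\item[(C)] Amplitudes of adjacent regions compose by a sum over states on
their interface, also when the interface is timelike.
\end{itemize}
No example was constructed in \cite{Oe:cat}. The proposal was made
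conditional on the existence of theories of this form, with field theory
on a given metric as the first test.

That test has been passed only in part. There are state spaces on
unbounded timelike hypersurfaces \cite{Oe:kg}, and there are corners in
two-dimensional Yang--Mills theory \cite{Oe:ym}, where nothing
propagates. There is a rigorous quantization scheme for free fermions
\cite{Oe:fermi}, but it assumes the required properties of the classical
solutions as axioms, and its composition law contains an anomaly factor
that has to be renormalized. Demand (A) has become known as the state
locality problem. In \cite{Oe:loc} it is judged to be apparently
impossible to meet in general, and amplitudes are replaced by a
formalism of mixed states without a positive structure.

I show here that (A), (B) and (C) hold together for the Dirac field, in
four dimensions as in any other. The state spaces are built from the flux
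of the conserved current through the boundary, with no reference to
positive frequencies. Theorem~\ref{thm:unitary} says that a compact
region turns incoming flux into outgoing flux unitarily.
Theorem~\ref{thm:glue} is the composition law. The only assumptions are
geometric ones, and no symmetry of the background is needed. The price is
a change in the status of the vacuum, which I discuss in
Section~\ref{sec:sea}.

\section{The box and its wall}

Let $X$ be a smooth time-oriented Lorentzian manifold of dimension
$d+1\ge2$ that admits a \emph{temporal function}, a smooth function $t$
with $dt$ future timelike. Every globally hyperbolic space-time does. A
\emph{region} is the closure of a relatively compact open set with
Lipschitz boundary. The basic example is a \emph{box}
$[t_1,t_2]\times\overline\Omega$, in coordinates in which $t$ is temporal
and $\partial_t$ is timelike, with $\Omega\subset\R^d$ a bounded
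Lipschitz domain. Its boundary consists of the initial face $S_1$, the
wall $T$ and the final face $S_2$. The metric may depend on $t$, so the
wall may accelerate and deform.

By a \emph{Dirac system} I mean a first order operator $L$ on a Hermitian
vector bundle over $X$, with a smooth principal symbol $\sigma$, defined
by $[L,\kappa]=\sigma(d\kappa)$, and a locally bounded measurable term of
order zero, such that
\begin{itemize}
\item[(i)] $\sigma(\xi)$ is Hermitian, positive definite for future
timelike $\xi$, and invertible for spacelike $\xi\ne0$;
\item[(ii)] $\ip{L\phi}{\phi'}+\ip{\phi}{L\phi'}
=\operatorname{div}\ip{\phi}{\sigma\phi'}$ for smooth sections
$\phi,\phi'$.
\end{itemize}
Inner products are antilinear in the first argument. For the Dirac field
in signature $(+,-,\dots,-)$, choose a future unit timelike vector field
$e$ and put
\[
\ip{\phi}{\phi'}=\bar\phi\,\gamma(e)\,\phi',\qquad
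L=\gamma(e)(\gamma^\mu\nabla_\mu+im),\qquad
\sigma(\xi)=\gamma(e)\gamma(\xi).
\]
Then (ii) expresses the conservation of $\bar\phi\gamma^\mu\phi'$. Weyl
fields and multiplets in external gauge and Higgs fields are further
examples.

Let $\Sigma$ be a measurable piece of a Lipschitz hypersurface, oriented
by a conormal $\nu$. Let $\nu\,dS$ be the surface element of the
divergence theorem and write $\sigma_\nu=\sigma(\nu)$. Boundaries of
regions are oriented outwards. I define $K^+_\Sigma$ and $K^-_\Sigma$ as
the Hilbert spaces of measurable sections $f$ with values in the
positive, respectively negative, spectral subspace of $\sigma_\nu$ and
with
\[
\|f\|^2=\pm\int_\Sigma\ip{f}{\sigma_\nu f}\,dS<\infty .
\]
These are the \emph{outgoing} and the \emph{incoming} data. On $S_1$
everything is incoming, on $S_2$ everything is outgoing, and on $T$ half
of the components of a spinor are of each kind. A smooth section $\phi$
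has components $\phi^\pm\in K^\pm_{\partial M}$, and (ii) gives
\begin{equation}\label{eq:green}
\int_M\big(\ip{L\phi}{\phi'}+\ip{\phi}{L\phi'}\big)
=\ip{\phi^+}{\phi'^+}-\ip{\phi^-}{\phi'^-}.
\end{equation}

Write $\Lambda K$ for the antisymmetric Fock space over $K$, and
$\Gamma(V)$ for the second quantization of a contraction $V$. The state
space is
\[
\cH_\Sigma=\Lambda K^-_\Sigma\tens\overline{\Lambda K^+_\Sigma}.
\]
Reversing the orientation exchanges $K^+$ and $K^-$ and so dualizes
$\cH_\Sigma$. If $\Sigma$ is the union of $\Sigma_1$ and $\Sigma_2$,
overlapping in a set of measure zero, then
$K^\pm_\Sigma=K^\pm_{\Sigma_1}\oplus K^\pm_{\Sigma_2}$. Hence
\[
\cH_\Sigma=\cH_{\Sigma_1}\tens\cH_{\Sigma_2},
\]
with the graded tensor product appropriate to fermions. This is (A). The
work lies in showing that these spaces carry the dynamics.

\section{The clock on the wall}

The flux $\bar\phi\gamma(\nu)\phi$ does not involve $e$. On a spacelike
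or null face it is semidefinite, so the state space there does not depend
on $e$ either. On a timelike face the flux is indefinite and $e$ serves
to split it. Since $\sigma_\nu=\nu(e)+\frac12[\gamma(e),\gamma(\nu)]$,
the splitting depends only on the direction of the projection of $e$ onto
the wall. The extra datum is thus a family of world-lines in the wall,
which one may take to be those of the observer's clocks.

For $d\ge2$ some datum of this kind is needed. A boost tangent to the
wall preserves the flux and acts on spinors with eigenvalues
$\exp(\pm\beta/2)$, where $\beta\neq0$ is the rapidity. Its eigenvectors
therefore have zero flux. Every nonzero invariant subspace contains an
eigenvector, so the flux is definite on none of them. A pointwise
splitting into incoming and outgoing data must break the Lorentz symmetry
of the wall.

The spaces $K^+_\Sigma$ and their dependence on a frame appear in
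Tumulka's theory of absorbing detectors for Dirac particles \cite{Tum},
whose boundary condition is the vanishing of the incoming data on the
wall. On Cauchy surfaces the factorization of these Fock spaces is used
in \cite{LiTu}.

\section{Admissible regions}

I now specify the corners that are allowed. A \emph{tube} is a set
$Z=\{x\in\overline\Omega\}$ in a chart $(x^0,x)$ in which $\partial_0$ is
timelike, where $\Omega\subset\R^d$ is open with Lipschitz boundary. The
cases $\Omega=\emptyset$ and $\Omega=\R^d$ are included. The conormal of
the wall $\partial Z$ annihilates $\partial_0$. It is therefore
spacelike, and $\sigma_\nu$ has a locally bounded inverse.

A \emph{front} is a Lipschitz function $h$ that increases strictly along
future timelike curves. Where $dh$ exists it is future causal or zero.
Since $h$ increases along an open cone of directions, its zero set is a
Lipschitz hypersurface. This hypersurface is achronal, so its conormal is
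causal almost everywhere.

\begin{definition}
A region $M$ is \emph{admissible} if each of its points has a
neighbourhood $O$ with fronts $h_1\ge\dots\ge h_n$ and tubes
$Z_0,\dots,Z_n$, each in its own chart containing $O$, such that $M$
coincides with $Z_j$ in the layer $\{h_j>0>h_{j+1}\}$. Here $n\ge0$, and
I put $h_0=1$ and $h_{n+1}=-1$.
\end{definition}

The notion is independent of coordinates and of the time orientation. A
box is admissible, with fronts $t-t_1$ and $t-t_2$. So is a region
obtained by stacking boxes with different cross-sections, or with walls
of different velocities. So is the causal diamond $|t|+|x|\le1$ of
Minkowski space, with $h_1=t+1-|x|$ and $h_2=\min(h_1,t-1+|x|)$.

A \emph{solution} in $M$ is a triple
$(u,a,b)\in L^2(M)\times K^-_{\partial M}\times K^+_{\partial M}$ with
\begin{equation}\label{eq:weak}
\int_M\ip{u}{L\phi}=\ip{b}{\phi^+}-\ip{a}{\phi^-}
\quad\text{for all smooth }\phi .
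\end{equation}
By \eqref{eq:green}, a smooth $u$ with $Lu=0$ gives the solution
$(u,u^-,u^+)$. I always extend $u$ by zero outside $M$. Then
\eqref{eq:weak} says that, as distributions,
\begin{equation}\label{eq:dist}
Lu=-\sigma_\nu(a+b)\,dS .
\end{equation}

\section{No loss at the edges}

It is not evident that such solutions conserve flux, because charge might
be created or lost at an edge of the wall. For smooth walls this is
excluded by the theory of Friedrichs and of Lax and Phillips
\cite{Fri,LaPh}. Halpern and Rauch \cite{HaRa} treat multihedral corners
for time-independent systems, using the Laplace transform and a gain of
half a derivative. I need Lipschitz walls and time-dependent
coefficients. I also gain half a derivative, but exploit it by smoothing
on a scale $\delta$ in time and $\delta^2$ in space.

\begin{lemma}\label{lem:flux}
Let $Z$ be a tube. Let $w\in L^2$ have compact support in its chart and
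vanish outside $Z$. Suppose that $Lw=F-\sigma_\nu f\,dS$ with
$F\in L^2(Z)$ and $f\in L^2(\partial Z)$. Then
\[
2\re\int_Z\ip{w}{F}=\int_{\partial Z}\ip{f}{\sigma_\nu f}\,dS .
\]
\end{lemma}

\begin{proof}
\emph{Reduction.} It suffices to find smooth $\phi_\delta$, supported in
a fixed compact subset of the chart, such that as $\delta\to0$
\begin{equation}\label{eq:goal}
\phi_\delta\to w\ \text{in }L^2(Z),\qquad
\|L\phi_\delta\|_{L^2(Z)}\lesssim1,\qquad
\|\phi_\delta\|_{L^2(\partial Z)}\lesssim1 .
\end{equation}
Indeed, $L(1_Z\phi_\delta)=1_ZL\phi_\delta-\sigma_\nu\phi_\delta\,dS$, so
every weak limit point of $(L\phi_\delta,\phi_\delta|_{\partial Z})$
equals $(F,f)$. By Mazur's lemma, convex combinations of the triples
$(\phi_\delta,L\phi_\delta,\phi_\delta|_{\partial Z})$ converge to
$(w,F,f)$ in norm. The identity holds for smooth sections and passes to
the limit.

By a partition of unity I may assume that $w$ is supported in a small
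ball. After a rotation of the spatial coordinates I may replace $\Omega$
by $\{x^d>\ell(x')\}$, with $\ell$ Lipschitz on $\R^{d-1}$. I trivialize
the bundle and move bounded terms into $F$. The equation becomes
\[
\partial_\mu(\sigma^\mu w)=F-g\,dS,\qquad g\in L^2(\partial Z),
\]
with Euclidean measures. Away from the ball I modify the $\sigma^\mu$ so
that they are constant at infinity and everywhere close to their values
at the centre. Latin indices will be spatial. By (i) the operator
$P\theta=\partial_j(\sigma^j\theta)$ is elliptic, and
\begin{equation}\label{eq:ell}
\|\theta\|\lesssim\|P\theta\|_{-1}+\|\theta\|_{-1}
\qquad(\theta\in L^2),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R^{d+1})$ and $\|\cdot\|_{-1}$
that of $L^2(\R;H^{-1}(\R^d))$. For constant coefficients this follows by
Fourier transformation, and the small remainder is absorbed on the left.

\emph{Smoothing in time.} Take any $k\in C_c^\infty(\R)$ and let $J$ be
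convolution in $x^0$ with $\delta^{-1}k(x^0/\delta)$. Put $v=Jw$ and
$Q^\mu=\sigma^\mu Jw-J(\sigma^\mu w)$. Then $v$ vanishes outside $Z$ and
\begin{equation}\label{eq:v}
\partial_\mu(\sigma^\mu v)=JF+\partial_\mu Q^\mu-(Jg)\,dS .
\end{equation}
Young's inequality, applied to the kernels, gives
$\|Q^\mu\|\lesssim\delta$, $\|\partial_0Q^0\|\lesssim1$ and
$\|\partial_0v\|\lesssim\delta^{-1}$. Thus
\[
Pv=G+\partial_jQ^j-(Jg)\,dS,\qquad \|G\|\lesssim\delta^{-1}.
\]
For $y\in\R^d$ let $\Delta_yv=v(x^0,x+y)-v(x^0,x)$. Then
\[
P\Delta_yv=\Delta_yPv-\partial_j\big((\Delta_y\sigma^j)\,v(x^0,x+y)\big).
\]
In the norm $\|\cdot\|_{-1}$ the last term and $\Delta_yv$ are $O(|y|)$,
the term $\Delta_yG$ is $O(|y|/\delta)$, and $\Delta_y\partial_jQ^j$ is
$O(\delta)$. For the surface term I use the trace inequality
$\|\theta\|^2_{L^2(\partial\Omega)}\lesssim
\|\theta\|_{L^2}\|\theta\|_{H^1}$ on $\R^d$. It gives
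$\|\Delta_{-y}\theta\|_{L^2(\partial\Omega)}\lesssim
|y|^{1/2}\|\theta\|_{H^1}$, and by duality
$\|\Delta_y((Jg)\,dS)\|_{-1}\lesssim|y|^{1/2}$. Hence \eqref{eq:ell}
yields
\begin{equation}\label{eq:diff}
\|\Delta_yv\|\lesssim\delta\qquad\text{for }|y|\lesssim\delta^2 .
\end{equation}
By Taylor's formula $Q^j=\delta\,(\partial_0\sigma^j)\,\tilde
v+O(\delta^2)$ in $L^2$, where $\tilde v$ is defined like $v$ with the
kernel $sk(s)$. Since \eqref{eq:diff} applies to $\tilde v$ too,
\begin{equation}\label{eq:diffQ}
\|\Delta_yQ^j\|\lesssim\delta^2\qquad\text{for }|y|\lesssim\delta^2 .
\end{equation}

\emph{Smoothing in space.} Now let $\int k=1$. Take
$\zeta\in C_c^\infty(\R^d)$ with integral one, supported in the cone
$y^d>\operatorname{Lip}(\ell)\,|y'|$, and set
\[
\phi_\delta=Iv=\int\zeta(y)\,v(x^0,x+\delta^2y)\,dy .
\]
This is smooth and tends to $w$ in $L^2$. At points of $Z$ the operator
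$I$ samples only the interior of $Z$, so it annihilates the surface term
in \eqref{eq:v}. In $Z$, therefore,
\[
\partial_\mu(\sigma^\mu\phi_\delta)
=I(JF+\partial_0Q^0)+I\partial_jQ^j
+\partial_j[\sigma^j,I]v+\partial_0[\sigma^0,I]v .
\]
The first term is bounded. The second equals
$-\delta^{-2}\int\partial_j\zeta(y)\,\Delta_{\delta^2y}Q^j\,dy$ and is
bounded by \eqref{eq:diffQ}. The third is bounded by Young's inequality,
as $\partial_0Q^0$ was. The fourth is $O(\delta)$, because $[\sigma^0,I]$
and $[\partial_0\sigma^0,I]$ have norm $O(\delta^2)$. This proves the
first bound in \eqref{eq:goal}.

By the Cauchy--Schwarz inequality and Fubini's theorem,
$\|\phi_\delta\|^2_{L^2(\partial Z)}$ is at most a constant times
$\delta^{-2}\int|v|^2$, the integral being taken over a collar
$0<x^d-\ell(x')<c\delta^2$. Translation by $y=(0,\dots,0,-c\delta^2)$
moves this collar out of $Z$, so $|v|=|\Delta_yv|$ on it. Now
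\eqref{eq:diff} gives the second bound in \eqref{eq:goal}.
\end{proof}

\section{From in to out}

\begin{theorem}\label{thm:unitary}
Let $M$ be admissible. For every $a\in K^-_{\partial M}$ there is exactly
one solution $(u,a,b)$, and
\[
U_M:K^-_{\partial M}\to K^+_{\partial M},\qquad a\mapsto b,
\]
is unitary. For every smooth real function $\kappa$,
\begin{equation}\label{eq:weight}
\|\kappa b\|^2-\|\kappa a\|^2=2\int_M\kappa\ip{u}{\sigma(d\kappa)u}.
\end{equation}
If $t$ is any temporal function and $a$ vanishes on $\{t<s\}$, then so do
$u$ and $b$.
\end{theorem}

\begin{proof}
\emph{Causality.} I begin with the last statement, which contains
uniqueness. By \eqref{eq:dist}, $b$ vanishes on every open subset of
$\{t<s\}$ on which $u$ does. Suppose that $u$ does not vanish on
$\{t<s\}$. Let $p$ minimize $t$ on $\supp u$, say with $t(p)=0<s$. Choose
the neighbourhood $O\subset\{t<s\}$ in the definition of admissibility to
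be a coordinate ball about $p$, so small that $\tau(q)=t(q)+|q-p|^2$ is
temporal on it. For small $\epsilon>0$ the set
$\supp u\cap\{\tau\le\epsilon\}$ is compact in $O$. I show by induction
that $u=0$ on
\[
O_j=\{q\in O:\tau(q)<\epsilon,\ h_{j+1}(q)<0\},\qquad j=-1,\dots,n .
\]
This is a contradiction, since $O_n$ is a neighbourhood of $p$.

The set $O_{-1}$ is empty. Suppose $u=0$ on $O_{j-1}$. Then within $O_j$
the section $u$ vanishes outside $Z_j$, and $b$ is carried by
$\partial M\cap Z_j\cap\{h_j\ge0\}$. This set has three parts.
\begin{itemize}
\item Where $h_j>0$, it is the wall $\partial Z_j$, with the same
conormal.
\item The part in $\partial Z_j\cap\{h_j=0\}$ has measure zero. Two
Lipschitz hypersurfaces are tangent at almost every common point, whereas
here one conormal is spacelike and the other causal.
\item Near a point of $\{h_j=0\}$ interior to $Z_j$, the region $M$
contains $\{h_j>0\}$. So $\nu$ is past causal almost everywhere on this
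part. Thus $\sigma_\nu\le0$ and $b=0$.
\end{itemize}
Put $\chi=(\epsilon-\tau)_+\,(-h_{j+1})_+$. This Lipschitz function is
positive exactly on $O_j$, and $d\chi$ is past timelike almost everywhere
there. I have shown that $\chi u$ vanishes outside $Z_j$ and satisfies
$L(\chi u)=\sigma(d\chi)u-\sigma_\nu\chi b\,dS$ with the surface term on
$\partial Z_j$. Lemma~\ref{lem:flux} gives
\[
2\int\chi\ip{u}{\sigma(d\chi)u}=\|\chi b\|^2\ge0 .
\]
The integrand is negative almost everywhere on $\{\chi u\ne0\}$ and zero
elsewhere. Hence $u=0$ on $O_j$.

Reversing the time orientation and the sign of $L$ exchanges $a$ and $b$.
So a solution with $b=0$ vanishes as well.

\emph{Existence.} This is the usual duality argument \cite{Fri}. The
pairs $(L\phi,\phi^-)$ with $\phi$ smooth are dense in
$L^2(M)\oplus K^-_{\partial M}$, because a pair $(u,a)$ orthogonal to
them gives a solution $(u,a,0)$. Applying \eqref{eq:green} to
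$\kappa\phi$,
\begin{equation}\label{eq:smooth}
\|\kappa\phi^+\|^2-\|\kappa\phi^-\|^2
=2\int_M\kappa\ip{\phi}{\sigma(d\kappa)\phi}
+2\re\int_M\kappa^2\ip{\phi}{L\phi}.
\end{equation}
For $\kappa=\exp(-t)$ the matrix $\sigma(d\kappa)$ is uniformly negative
on $M$, so
\begin{equation}\label{eq:apriori}
\|\phi\|_{L^2(M)}+\|\phi^+\|\lesssim\|\phi^-\|+\|L\phi\|_{L^2(M)} .
\end{equation}
Given $a$, choose smooth $\phi_k$ with $L\phi_k\to0$ and
$\phi_k^-\to a$. By \eqref{eq:apriori}, $\phi_k$ and $\phi_k^+$ converge
to limits $u$ and $b$. Then \eqref{eq:green} gives \eqref{eq:weak}, and
\eqref{eq:smooth} gives \eqref{eq:weight}. With $\kappa=1$ this shows
that $U_M$ is isometric. It is onto by the same argument with time
reversed.
\end{proof}

The amplitude is now defined, on the algebraic tensor product in
$\cH_{\partial M}$, by
\[
\rho_M(\psi\tens\bar\eta)=\ip{\eta}{\Gamma(U_M)\psi},\qquad
\psi\in\Lambda K^-_{\partial M},\ \eta\in\Lambda K^+_{\partial M}.
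\]
It depends on nothing outside $M$. For a unit vector $\psi$ the numbers
$|\rho_M(\psi\tens\bar\eta)|^2$ add up to one as $\eta$ runs through an
orthonormal basis, and likewise with the roles exchanged. This is (B).

For a box, preparation takes place on $S_1\cup T$ and observation on
$T\cup S_2$. The two overlap along the wall, which cannot be left out. A
particle prepared on $S_1$ is found on $S_2$ with total probability
$1-\|b|_T\|^2$, and the remainder is recorded on $T$.

\section{Composition in space}

Let an admissible region $M$ be the union of admissible regions
$M_1,\dots,M_N$ with disjoint interiors. Let $\Sigma$ be the union of the
interfaces $\partial M_i\cap\partial M_j$, $i<j$, oriented out of $M_i$.
Almost every point of $\bigcup\partial M_i$ belongs either to
$\partial M$ and to just one $\partial M_i$, or to just two $\partial
M_i$ with opposite conormals. What leaves one cell through $\Sigma$
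enters another. With $W=K^+_\Sigma\oplus K^-_\Sigma$ I can therefore
write
\[
V=\bigoplus_iU_{M_i}=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\
K^-_{\partial M}\oplus W\to K^+_{\partial M}\oplus W .
\]
For a contraction $R$ on $W$ consider
\begin{equation}\label{eq:sum}
\cS_R(\psi,\eta)=\sum_\xi(-1)^{|\xi|}
\big\langle\eta\wedge\xi,\ \Gamma(V)\,(\psi\wedge\Gamma(R)\xi)\big\rangle,
\end{equation}
where $\xi$ runs through an orthonormal basis of $\Lambda W$ with
definite particle numbers $|\xi|$. The operator $\Gamma(V)$ is the graded
tensor product of the $\Gamma(U_{M_i})$. So for $R=1$ and product
vectors, each term is the product of the amplitudes $\rho_{M_i}$, with
the usual fermionic signs, a state being inserted on one side of each
interface and its dual on the other. This is the sum over $\cH_\Sigma$
that (C) asks for. The operator $R$ is a regulator. If it has finite
rank, so does $\Gamma(R)$, and the sum converges absolutely and is
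independent of the basis.

\begin{theorem}\label{thm:glue}
Let $R_k$ be any contractions of finite rank on $W$ that converge
strongly to $1$. Then for all $\psi$ and $\eta$
\[
\rho_M(\psi\tens\bar\eta)=\lim_{r\uparrow1}\lim_{k\to\infty}
\frac{\cS_{rR_k}(\psi,\eta)}{\det(1-rDR_k)} ,
\]
and the quotients are bounded by $\|\psi\|\|\eta\|$. The $R_k$ can be
chosen, independently of the zero order term of $L$, so that all the
determinants equal one. In that case
\begin{equation}\label{eq:glue}
\rho_M(\psi\tens\bar\eta)
=\lim_{r\uparrow1}\lim_{k\to\infty}\cS_{rR_k}(\psi,\eta).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The sum over states.} For $\|R\|<1$ put
\[
U(R)=A+BR(1-DR)^{-1}C .
\]
This is Redheffer's rule for connecting scatterers \cite{Red}. With
$z=(1-DR)^{-1}Ca$ one has $V(a\oplus Rz)=U(R)a\oplus z$, and hence
\begin{equation}\label{eq:loss}
\|U(R)a\|^2+\|z\|^2-\|Rz\|^2=\|a\|^2 .
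\end{equation}
So $U(R)$ is a contraction. I claim that if $R$ has finite rank, then
\begin{equation}\label{eq:gauss}
\cS_R(\psi,\eta)=\det(1-DR)\,\ip{\eta}{\Gamma(U(R))\psi}.
\end{equation}
Both sides are bounded forms that conserve particle number. It is thus
enough to take $\psi=a_1\wedge\dots\wedge a_l$ and
$\eta=b_1\wedge\dots\wedge b_l$. Let $f_i$ be an orthonormal basis of
$(\ker R)^\perp$, and form the finite matrices
\[
\mathsf A=\ip{b_i}{Aa_j},\quad \mathsf B=\ip{b_i}{BRf_j},\quad
\mathsf C=\ip{f_i}{Ca_j},\quad \mathsf D=\ip{f_i}{DRf_j}.
\]
In a suitable basis only wedge products $\xi$ of the $f_i$ contribute to
\eqref{eq:sum}. Each contributes $(-1)^{|\xi|}$ times the corresponding
principal minor of
$\left(\begin{smallmatrix}\mathsf A&\mathsf B\\
\mathsf C&\mathsf D\end{smallmatrix}\right)$ containing $\mathsf A$. By
multilinearity in the columns, the sum is
\[
\det\begin{pmatrix}\mathsf A&-\mathsf B\\
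\mathsf C&1-\mathsf D\end{pmatrix}
=\det(1-\mathsf D)\,
\det\big(\mathsf A+\mathsf B(1-\mathsf D)^{-1}\mathsf C\big).
\]
The first factor is $\det(1-DR)$. By the Neumann series the last matrix
has the entries $\ip{b_i}{U(R)a_j}$. This proves \eqref{eq:gauss}.

\emph{Removing the regulator.} For fixed $r<1$ the Neumann series shows
that $U(rR_k)\to U(r)$ strongly. Since $\Gamma$ is strongly continuous on
contractions, it remains to prove that $U(r)\to U_M$ strongly as
$r\uparrow1$.

Fix $a$ and put $b_r=U(r)a$ and $z_r=(1-rD)^{-1}Ca$. Let $u_r\in L^2(M)$
be made up of the solutions in the cells with incoming data
$a\oplus rz_r$. Adding \eqref{eq:weak} over the cells gives
\begin{equation}\label{eq:damped}
\int_M\ip{u_r}{L\phi}=\ip{b_r}{\phi^+}-\ip{a}{\phi^-}
+(1-r)\ip{z_r}{\phi_W},
\end{equation}
where $\phi_W\in W$ is the restriction of $\phi$ to $\Sigma$. I have no
uniform bound on $z_r$, since a wave may cross the interface many times.
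But \eqref{eq:loss} gives $(1-r^2)\|z_r\|^2\le\|a\|^2$, so the last term
of \eqref{eq:damped} is $O(\sqrt{1-r})$. Adding \eqref{eq:weight} over
the cells with $\kappa=\exp(-t)$ gives
\[
2\int_M\kappa^2\ip{u_r}{\sigma(dt)u_r}
=\|\kappa a\|^2-\|\kappa b_r\|^2-(1-r^2)\|\kappa z_r\|^2
\le\|\kappa a\|^2 .
\]
So $(u_r,b_r)$ is bounded. By \eqref{eq:damped}, each weak limit point is
a solution in $M$ with incoming data $a$. By Theorem~\ref{thm:unitary},
$b_r$ converges weakly to $U_Ma$. As $\|b_r\|\le\|a\|=\|U_Ma\|$, it
converges in norm.

\emph{Removing the determinant.} I choose regulators that delay whatever
crosses the interface. The construction is a simple instance of finite
rank approximation in nest algebras \cite{Erd}.

First I arrange that all level sets of $t$ have measure zero in $\Sigma$.
Replace $t$ by $t+\sum y_i\iota_i$, where the $\iota_i$ are finitely many
smooth functions separating the points of $M$. For small $y$ this is
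temporal near $M$, which is all that matters. Two distinct points have
equal times only for $y$ in a hyperplane. By Fubini's theorem, for almost
every $y$ the pairs with equal times have measure zero in
$\Sigma\times\Sigma$, as required.

Multiplication by $t$ on $W$ now has no eigenvalues. By the spectral
theorem $W=\bigoplus_m L^2(\R,\mu_m)$, where $t$ acts as the coordinate
and the $\mu_m$ are probability measures without atoms. Each summand may
be chosen within the data of one kind on one interface. Divide $\R$ into
$k$ consecutive intervals of $\mu_m$-measure $1/k$, with normalized
indicator functions $f_{m,1},\dots,f_{m,k}$, and put
\[
R_k=\sum_{m\le k}\ \sum_{i<k}|f_{m,i+1}\rangle\langle f_{m,i}| .
\]
The distribution function of $\mu_m$ identifies the summand with
$L^2(0,1)$. There $R_k$ averages over intervals of length $1/k$ and
shifts by $1/k$. So the $R_k$ are contractions tending strongly to $1$.

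Each term of $R_k$ has a threshold $s$ such that it reads data in
$\{t\le s\}$ and writes them in $\{t\ge s\}$. Let $s_1<\dots<s_l$ be the
thresholds that occur. Let $W_j$ consist of the data vanishing on
$\{t<s_j\}$, and let $W_0=W$ and $W_{l+1}=0$. Then
$R_kW_j\subset W_{j+1}$. By the last part of Theorem~\ref{thm:unitary},
$DW_j\subset W_j$. Hence $DR_k$ is nilpotent and $\det(1-rDR_k)=1$.
\end{proof}

This is (C). The factor $\Gamma(r)$ weights each state by $r^{|\xi|}$, so
\eqref{eq:glue} is an Abel sum in the number of particles crossing the
interface. The result is $\rho_M$ for every partition, and so it does not
depend on the order in which cells are assembled into admissible regions.
If $M_2$ lies on top of $M_1$ along a spacelike interface, then $D=0$ and
$U_M=A+BC$. This is the ordinary composition of evolutions.

On a timelike interface some summation rule is unavoidable, because
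$\Gamma(D)$ need not be of trace class. Take the Dirac field in Minkowski
space with $d\ge2$ and $e=\partial_t$, and let $M_1$ be $\{x^1\ge0\}$
near a point of the interface. As $(\sigma^1-i\sigma^2)^2=0$, there is a
spinor $\alpha\ne0$ with $(\sigma^1-i\sigma^2)\alpha=0$. Put
$\phi_\lambda=\theta\exp(\lambda(ix^2-x^1))\,\alpha$, where $\theta$ is a
cutoff near that point. Then $L\phi_\lambda\to0$ in $L^2(M_1)$ as
$\lambda\to\infty$, and \eqref{eq:apriori} implies
$U_{M_1}\phi^-_\lambda-\phi^+_\lambda\to0$. The vectors
$\phi^\pm_\lambda\in W$ tend weakly to zero. Their norms are independent
of $\lambda$, hence equal, and they are nonzero. So $D$ is not even
compact.

\section{The cat in the box}

The absence of an anomaly matters once there are interactions. An anomaly
depending on the background could not be taken out of a sum over
backgrounds, whereas \eqref{eq:glue} can be summed as it stands.

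Let $M$ be a box. A \emph{cat} is a system with state space $\C^q$ and
Hamiltonian $H$. In the basis state $|c\rangle$ it subjects the field to
a bounded Hermitian potential $Y_c$, replacing $L$ by $L+iY_c$. The
matrix $H$ need not be diagonal, so the field acts back on the cat and
the joint theory is not Gaussian. A history $\mathbf c$ consists of
values $c_0,\dots,c_l$ and switching times $s_1<\dots<s_l$ in
$[t_1,t_2]$. It defines a Dirac system and thus a unitary
$U^{\mathbf c}_M$. The amplitudes of the joint theory are the matrix
elements of the Dyson series
\begin{equation}\label{eq:dyson}
\cU_M=\sum_{l\ge0}(-i)^l\sum_{c_0,\dots,c_l}\int
H_{c_lc_{l-1}}\cdots H_{c_1c_0}\,
|c_l\rangle\langle c_0|\tens\Gamma(U_M^{\mathbf c})\,ds_1\cdots ds_l .
\end{equation}

\begin{proposition}
The series converges in norm and $\cU_M$ is unitary. Let $M$ be divided
into boxes $[t_1,t_2]\times\overline{\Omega_i}$, each with its own cat.
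Then their amplitudes compose by \eqref{eq:glue} to the amplitude of $M$
with all the cats.
\end{proposition}

\begin{proof}
Let $U^c(s)$ act as the unitary of the box $M_s=M\cap\{t\le s\}$ with
potential $Y_c$, and as the identity on the incoming wall data later than
$s$. Composition along time slices gives
\[
U^{\mathbf c}_M=U^{c_l}(t_2)\,
\big[U^{c_l}(s_l)^*U^{c_{l-1}}(s_l)\big]\cdots
\big[U^{c_1}(s_1)^*U^{c_0}(s_1)\big].
\]
Let $u,u'$ be the solutions in $M$ with data $a,a'$ and potentials
$Y_c,Y_{c'}$. By uniqueness they restrict to the solutions in $M_s$.
Applying \eqref{eq:green} to their smooth approximations in $M_s$ gives
\[
\ip{U^{c'}(s)a'}{U^c(s)a}
=\ip{a'}{a}+i\int_{M_s}\ip{u'}{(Y_{c'}-Y_c)u}.
\]
So the unitaries $U^{c'}(s)^*U^c(s)$ are weakly, hence strongly,
continuous in $s$. With
$G(s)=\sum_c|c\rangle\langle c|\tens\Gamma(U^c(s))$, the series
\eqref{eq:dyson} is $G(t_2)$ times the Dyson series of the bounded,
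strongly continuous, self-adjoint family $G(s)^*HG(s)$. It therefore
converges in norm to a unitary.

For each tuple of histories of the cats, \eqref{eq:glue} holds with the
same $R_k$, and the approximants are bounded by $\|\psi\|\|\eta\|$. The
weights in \eqref{eq:dyson} have total variation at most
$q\exp(q\|H\|(t_2-t_1))$. By dominated convergence both limits commute
with the sum over histories. Interleaving the switching times turns the
product of the series for the separate cats into the series for the sum
of their Hamiltonians.
\end{proof}

One choice is close to the original thought experiment. Let
$\vartheta_c>0$ be smooth functions equal to one near the wall, and take
$Y_c=m(\vartheta_c-1)\gamma(e)$. By conformal covariance of the Dirac
operator, this describes the field of mass $m$ in the metric multiplied
by $\vartheta_c^2$. Proper time inside the box then depends on the
history of the cat and has no definite value. The time on the wall stays
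classical, and (A), (B) and (C) continue to hold.

\section{Criticism: The empty sea}\label{sec:sea}

One may object that $\Lambda K$ is the wrong Fock space. On a spacelike
face it leaves the Dirac sea unfilled, so the physical vacuum is not one
of its vectors. This is true, and a concession of this kind is forced by
(A). In the vacuum representation the local algebras are of type III
(see \cite{DaHo} for the Dirac field), so that Hilbert space does not
factorize at a corner.

However, the dynamics and its composition do not depend on the
representation. Let $\cA(K)$ be the $C^*$-algebra of the canonical
anticommutation relations over $K$. It too factorizes under direct sums.
Every contraction $E:K^-\to K^+$ defines a unital completely positive map
$\Phi_E:\cA(K^+)\to\cA(K^-)$, which replaces each $f$ by $E^*f$ in a
normally ordered monomial \cite{Eva}. For $E=U_M$ this is the isomorphism
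implemented by $\Gamma(U_M)$.

\begin{proposition}
In the setting of Theorem~\ref{thm:glue}, for every state $\omega$ on
$\cA(K^-_{\partial M})$ and every $F\in\cA(K^+_{\partial M})$,
\[
\omega\big(\Phi_{U_M}(F)\big)=\lim_{r\uparrow1}\lim_{k\to\infty}
\omega\big(\Phi_{U(rR_k)}(F)\big),
\]
uniformly in $\omega$.
\end{proposition}

\begin{proof}
If contractions converge strongly to a unitary, so do their adjoints.
Hence $R_k^*\to1$, and so $U(rR_k)^*\to U(r)^*$ strongly. For the same
reason $U(r)^*\to U_M^*$ strongly. A field operator smeared with $f$ has
norm $\|f\|$. So the images of each monomial converge in norm. The
monomials span a dense subspace and the maps $\Phi_E$ are contractions.
\end{proof}

For a box in Minkowski space, let $f$ be supported in the part of $S_2$
whose causal past misses the wall. By uniqueness, $U_M^*f$ is the usual
backward evolution of $f$ to $S_1$. On the observables localized there,
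$\Phi_{U_M}$ is thus the textbook Heisenberg evolution. Taking for
$\omega$ any extension of the physical vacuum from $S_1$ to $S_1\cup T$
gives the textbook expectation values. The same applies to Hadamard
states on a globally hyperbolic space-time.

\section{Conclusions and Outlook}

For Dirac and Weyl fields on a given metric, the structure proposed in
\cite{Oe:cat} exists. A rectangular box can be cut into arbitrarily small
cells, each with its own Hilbert space and normalized probabilities, and
the amplitude of the box is recovered from theirs. To my knowledge this
is the first such construction for a field with local degrees of freedom
in four Lorentzian dimensions.

The closest earlier work is \cite{Oe:fermi,Oe:loc}. It is an axiom there
that the solutions in a region form a hypermaximal neutral subspace of
the boundary data. Theorem~\ref{thm:unitary} proves this for compact
regions with corners, the subspace being the graph of $U_M$. The idea of
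cutting off the gluing sum in finite dimensions and normalizing it is
also taken from there. Theorem~\ref{thm:glue} adds convergence without
any hypothesis on the gluing of classical solutions, and it removes the
anomaly. Theorem~\ref{thm:unitary} also supplies, for admissible regions,
the existence and uniqueness proof for moving detectors in curved
space-time that was asked for in \cite{Tum}.

Other rigorous gluing theorems concern Riemannian or conformal field
theory \cite{Kan,Ten,Lin}. In \cite{Ten} fermions are glued by a
supertrace as in \eqref{eq:sum}, but the operators are of trace class. In
Lorentzian signature, Colosi and Oeckl \cite{CoOe} treat bosons on
timelike hypersurfaces, again starting from axioms for the classical
data. Janssen, Nava and Rejzner \cite{JNR} glue electromagnetic
configurations and observables across timelike interfaces off shell, and
leave compatibility with the dynamics open. Chandrasekaran \cite{Cha}
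proposes gravitational amplitudes built on null cones and composes them
along spacelike cuts.

Three limitations should be stated. First, my method needs a positive
conserved density, so it does not cover bosons. Second, I have not
treated boundaries that turn smoothly from spacelike to timelike, such as
a round sphere. Admissibility is used only for the causality statement of
Theorem~\ref{thm:unitary}, so that is the step to be extended. Third, and
most important, Einstein's equations play no role. The geometry inside
the box may be in a superposition, but the metric on the interfaces is
fixed. A quantum theory of general relativity would have to sum over it
as well, and that part of the proposal remains open.

\end{document}
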